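\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\hcal}{\mathcal{H}}
\newcommand*{\fcal}{\mathcal{F}}
\newcommand*{\ecal}{\mathcal{E}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\dOm}{\partial\Omega}
\renewcommand*{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title{Traces and attainment of boundary values for functions of bounded
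variation on arbitrary domains
\thanks{{\it Keywords\,}: BV, metric measure space, trace, least gradient,
minimal surface equation, linear growth, co-dimension $1$ Hausdorff measure.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the bounded open sets $\Om$ on which the Dirichlet problem for
functions of least gradient, or for the area and similar convex energies of
linear growth, is solvable for all data in $BV(\Om)$. This happens exactly when
no set of finite perimeter in $\Om$ touches $\dOm$ along a set of positive and
finite co-dimension $1$ measure. The result holds in $\R^n$, $n\ge2$, and in
doubling metric measure spaces with a $1$-Poincar\'e inequality when boundary
points have measure zero. More precisely, $\dOm$ splits into two parts that do
not depend on the energy. On one part all data are attained almost everywhere,
and on the other a dense set of data is attained almost nowhere. The proof rests
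on a version of Gagliardo's trace theorem with sharp constant, which needs no
boundary regularity, no doubling condition and no Poincar\'e inequality.
\end{abstract}

\section{Overview}

A Dirichlet problem raises two questions about boundary data. Which data are
traces of functions of finite energy, and which are traces of minimizers? For
convex energies of $p$-growth, $p>1$, the two classes coincide. For energies of
linear growth they may differ. In this paper we determine the domains on which
they do.

For Lipschitz domains the first question is classical: the trace class of
$BV(\Om)$ is $L^1(\dOm)$, see~\cite{Gag,AG}. Lahti and Shanmugalingam~\cite{LS}
constructed traces in metric measure spaces. Mal\'y, Shanmugalingam and
Snipes~\cite{MSS} then proved that the trace class is $L^1(\dOm)$ if $\dOm$ is
Ahlfors regular of co-dimension $1$ and $\Om$ satisfies a density condition and
a Poincar\'e inequality. Their motivation was the second question, for functions
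of least gradient. They close by observing that the trace would have a natural
right inverse on a domain where every datum belongs to a function of least
gradient, and that the disk is not such a domain.

For continuous data on regular domains, solvability is governed by the mean
curvature of the boundary, see~\cite{Finn,JS,SWZ,LMSS} and the
monograph~\cite{GM}. It also depends on the energy: for certain integrands of
linear growth, smooth data are attained on every smooth domain~\cite{BBM}. For
rough data there are counterexamples on the disk, due to Baldo and
Modica~\cite{BM} for the area and to Spradlin and Tamasan~\cite{ST} for the
total variation. The latter was extended to smooth planar domains in~\cite{DS}
and studied further in~\cite{Kl}. These are explicit constructions that rely on
the geometry of chords. We show that the phenomenon has a general cause, which
depends neither on curvature nor on the energy, and that it is absent on domains
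such as the von Koch snowflake.

Throughout, $\Om$ is a bounded open set in a metric measure space $(X,d,\mu)$
and $\hcal$ is the co-dimension $1$ Hausdorff measure. Let $BV_c(\Om)$ consist
of the compactly supported functions in $BV(\Om)$, and let $BV_0(\Om)$ be its
norm closure. The cost of removing the boundary values of $w\in BV(\Om)$ within
a thin layer is
\begin{equation}\label{eq:beta}
 \beta(w):=\inf\Bigl\{\liminf_{k\to\infty}\|Dv_k\|(\Om):\
 v_k\in w+BV_c(\Om),\ v_k\to0\text{ in }L^1(\Om)\Bigr\}.
\end{equation}
We set $BV_*(\Om):=\{w\in BV(\Om):\beta(w)<\infty\}$. The \emph{contact set} of
a measurable set $E\subset\Om$ is
\[
 S(E):=\Bigl\{x\in\dOm:\ \limsup_{r\to0^+}
 \frac{\mu(E\cap B(x,r))}{\mu(B(x,r))}>0\Bigr\},
\]
and for $x\in\dOm$ we put $|w|^\vee(x):=\inf\{t>0:x\notin S(\{|w|>t\})\}$. We
say that $u$ \emph{attains} $g$ at $x$ if $|u-g|^\vee(x)=0$. By a \emph{PI
space} we mean a complete space with a doubling measure and a $1$-Poincar\'e
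inequality.

The first theorem says that the boundary values of finite cost always form an
$L^1$-space, whatever the domain.

\begin{theorem}\label{thm:main1}
Let $X$ be proper and let $\Om\subsetneq X$ be bounded and open.
\begin{itemize}
\item[(a)] There are a $\sigma$-finite measure space $(W,\sigma)$ and a linear
map $T:BV_*(\Om)\to L^1(\sigma)$ with kernel $BV_0(\Om)$ such that $T|w|=|Tw|$
and $\|Tw\|_{L^1(\sigma)}=\beta(w)$. For each $f\in L^1(\sigma)$ and $\eps>0$
there is $w\in BV_*(\Om)$ with
\begin{equation}\label{eq:ext}
 Tw=f,\qquad \|w\|_{L^1(\Om)}<\eps,\qquad
 \|Dw\|(\Om)<\|f\|_{L^1(\sigma)}+\eps .
\end{equation}
\item[(b)] If $X$ is a PI space, then for every $w\in BV(\Om)$
\begin{equation}\label{eq:comp}
 C^{-1}\beta(w)\le\int_{\dOm}|w|^\vee\,d\hcal\le C\beta(w),
\end{equation}
where $C$ depends only on the doubling and Poincar\'e constants.
\end{itemize}
\end{theorem}

Let $\fcal$ be an energy of linear growth in the sense of
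Definition~\ref{def:energy}, for instance the total variation or, in $\R^n$,
the area. The \emph{Dirichlet problem} with datum $g\in BV(\Om)$ is to minimize
$\fcal$ in $g+BV_0(\Om)$. By~\eqref{eq:comp}, in a PI space this class consists
of the functions that attain $g$ at $\hcal$-a.e.\ boundary point. A
\emph{generalized minimizer} for $g$ is an $L^1(\Om)$-limit of a minimizing
sequence.

Consider the contact sets $S(E)$ with $P(E,\Om)<\infty$ and
$\hcal(S(E))<\infty$. A \emph{wall} of $\Om$ is a countable union of such sets
that contains each of them up to an $\hcal$-null set. Any two walls agree up to
a null set. The following is our main result.

\begin{theorem}\label{thm:main2}
Let $\Om$ be a bounded open set in a PI space, with $\hcal(\dOm)>0$ and
$\hcal(\{x\})=0$ for all $x\in\dOm$. Then $\Om$ has a wall $\Sigma$, and the
following hold for every energy $\fcal$ of linear growth and every
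$g\in BV(\Om)$.
\begin{itemize}
\item[(a)] Generalized minimizers for $g$ exist, and each of them attains $g$
at $\hcal$-a.e.\ point of $\dOm\setminus\Sigma$.
\item[(b)] For each $\eps>0$ there is $\tilde g$ with
$\|\tilde g-g\|_{BV(\Om)}+\|\tilde g-g\|_{L^\infty(\Om)}<\eps$ such that every
generalized minimizer for $\tilde g$ fails to attain $\tilde g$ at
$\hcal$-a.e.\ point of $\Sigma$.
\end{itemize}
\end{theorem}

The hypotheses hold for every nonempty bounded open subset of $\R^n$, $n\ge2$.
The condition on points cannot be omitted, since on an interval every datum is
attained by a function of least gradient.

\begin{remark}
Part (b) is the harder half. We prove it in a form that uses the geometry of $X$
only through a compactness property and the absence of atoms of $\sigma$, see
Theorem~\ref{thm:abstract}.
\end{remark}

\begin{corollary}\label{cor:iff}
Under the hypotheses of Theorem~\ref{thm:main2}, the Dirichlet problem for
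$\fcal$ is solvable for every $g\in BV(\Om)$ if and only if there is no
$E\subset\Om$ with
\begin{equation}\label{eq:wall}
 P(E,\Om)<\infty\qquad\text{and}\qquad 0<\hcal(S(E))<\infty .
\end{equation}
If $\Om$ also satisfies the hypotheses of\/ {\rm\cite[Corollary~1.4]{MSS}},
then the functions that are not traces of functions of least gradient are dense
in $L^1(\dOm,\hcal)$.
\end{corollary}

Thus the situation envisaged at the end of~\cite{MSS} never occurs in the class
of domains studied there, unless boundary points carry mass. It does occur
outside that class, and for the area it leads to classical solutions.

\begin{corollary}\label{cor:mse}
Let $\Om\subset\R^n$, $n\ge2$, be bounded and open. The minimal surface equation
has a smooth solution in $g+W^{1,1}_0(\Om)$ for every $g\in W^{1,1}(\Om)$ if and
only if no $E\subset\Om$ satisfies~\eqref{eq:wall}. In that case the solution is
unique and depends continuously on $g$ in the $W^{1,1}$-norm. Moreover, for each
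$g\in C(\dOm)$ there is then a bounded smooth solution $u$ with
$\lim_{y\to x}u(y)=g(x)$ for $\hcal^{n-1}$-a.e.\ $x\in\dOm$.
\end{corollary}

\begin{example}
If $\hcal(\dOm)<\infty$, then $S(\Om)$ is a wall. So the wall is all of $\dOm$
for a Lipschitz domain, and also for a disk from which the four-corner Cantor
set has been removed.

Suppose instead that $\Om\subset\R^n$, that $\R^n\setminus\Om$ has positive
upper density at every boundary point, and that $\dOm$ meets every $C^1$
hypersurface in an $\hcal^{n-1}$-null set. If $E$ satisfied~\eqref{eq:wall}, it
would have finite perimeter in $\R^n$ by Federer's criterion, and $S(E)$ would
lie in its measure-theoretic boundary. That boundary is rectifiable, so $S(E)$
would be null. Hence no such $E$ exists. This applies to the von Koch snowflake,
on which the least gradient problem and the minimal surface equation are
therefore solvable for all data, although the domain is far from convex.
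\end{example}

Several ingredients have precedents. On Lipschitz domains $\beta$ is the usual
boundary term $\int_{\dOm}|w|\,d\hcal^{n-1}$, see~\cite{Giu}. Approximation from
inside for rougher sets of finite perimeter is treated in~\cite{Sch,CLT}, and an
inner perimeter measure is used for the Dirichlet problem in metric spaces
in~\cite{KLLS}. The case $\beta(w)=0$ of~\eqref{eq:comp} goes back
to~\cite{LS,L2}, and our covering arguments are those of the boxing
inequality~\cite{KKST}. Surjectivity in Theorem~\ref{thm:main1} is proved by
summing a series, as in~\cite{Gag,MSS}. The proof of
Theorem~\ref{thm:main2}(b) replaces the Cantor constructions of~\cite{BM,ST} by
an oscillation and category argument in the spirit of convex
integration~\cite{Kir}.

A related problem, not considered here, is the existence of linear extension
operators. See~\cite{KW} for the snowflake and~\cite{Ty,Ch} for recent results
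in limiting cases.

\subsection{Notation and definitions}

For $U\subset X$ open and $u\in L^1(U)$, the total variation $\|Du\|(U)$ is the
infimum of $\liminf_i\int_Ug_i\,d\mu$, where $u_i\to u$ in $L^1(U)$, each $u_i$
is locally Lipschitz, and $g_i$ is an upper gradient of $u_i$. The norm of the
Banach space $BV(\Om)$ is $\|u\|_{L^1(\Om)}+\|Du\|(\Om)$, and
$P(E,U):=\|D\chi_E\|(U)$. For $u\in BV(\Om)$ the set function $\|Du\|$ extends
to a finite Borel measure on $\Om$. The seminorm $u\mapsto\|Du\|(U)$ is lower
semicontinuous in $L^1$, and the coarea formula holds; see~\cite{M,AD}.

The lattice and product rules for upper gradients~\cite[Chapter~2]{BB} give
\begin{gather}
 \|D(u\wedge v)\|(U)+\|D(u\vee v)\|(U)\le\|Du\|(U)+\|Dv\|(U),\label{eq:lattice}\\
 \|D(\eta u)\|(\Om)\le\|Du\|(U)+\int_\Om|u|\Lip\eta\,d\mu .\label{eq:leibniz}
\end{gather}
In~\eqref{eq:leibniz}, $\eta:X\to[0,1]$ is Lipschitz, $\Lip\eta$ is its
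pointwise Lipschitz constant, and $\Om\cap\supp\eta\subset U\subset\Om$. Taking
$v$ constant in~\eqref{eq:lattice} shows that cutting a function at a level does
not increase the sum of the variations of the two pieces.

The co-dimension $1$ Hausdorff measure is $\hcal:=\lim_{r\to0^+}\hcal_r$, where
\[
 \hcal_r(A):=\inf\Bigl\{\sum_i\frac{\mu(B_i)}{\rad(B_i)}:\
 A\subset\bigcup_iB_i,\ \rad(B_i)\le r\Bigr\}.
\]
In $\R^n$ it is comparable to $\hcal^{n-1}$. The quantity $|w|^\vee$ is monotone
and subadditive in $|w|$, and for $t>0$
\begin{equation}\label{eq:levels}
 \{|w|^\vee>t\}\subset S(\{|w|>t\})\subset\{|w|^\vee\ge t\}.
\end{equation}

\begin{definition}\label{def:energy}
An \emph{energy of linear growth} assigns to each $u\in BV(\Om)$ a finite
nonnegative Borel measure $\fcal(u,\cdot)$ on $\Om$. Writing
$\fcal(u):=\fcal(u,\Om)$, we require the following for all open $U\subset\Om$.
\begin{itemize}
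\item[(E1)] $\fcal(\cdot,U)$ is convex and lower semicontinuous in $L^1(\Om)$.
\item[(E2)] $\fcal(u+v)\le\fcal(u)+\|Dv\|(\Om)$.
\item[(E3)] For each $\delta\in(0,1)$ there is $C_\delta$, independent of $u$
and $U$, with $\fcal(u,U)\ge(1-\delta)\|Du\|(U)-C_\delta\,\mu(U)$.
\end{itemize}
\end{definition}

The total variation is an example. So is $\fcal(u,U)=\int_UF(Du)$ in $\R^n$, for
any convex $F:\R^n\to[0,\infty)$ whose recession function $F^\infty$ is a norm;
see~\cite[Theorem~2.34]{AFP} for (E1). Here $\R^n$ is given the norm dual to
$F^\infty$, which does not change the wall. The area is the case
$F(\xi)=\sqrt{1+|\xi|^2}$.

\subsection{Standing assumptions}

The space $X$ is proper, $\mu$ is a Radon measure that is positive and finite on
balls, and $\Om\subsetneq X$ is bounded and open. Doubling and the Poincar\'e
inequality are assumed only where stated.

With $\rho(x):=\dist(x,X\setminus\Om)$, let
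\[
 \Om_t:=\{\rho>t\},\qquad\Lambda_t:=\{x\in\Om:\rho(x)<t\},\qquad
 \eta_t:=\min\{1,(2-4\rho/t)_+\}.
\]
Every finite measure on $\Om$ gives $\Lambda_t$ a mass that tends to $0$ with
$t$. For $u\in BV(\Om)$ we have $\eta_tu\in u+BV_c(\Om)$, and
by~\eqref{eq:leibniz},
\begin{equation}\label{eq:cut}
 \|D(\eta_tu)\|(\Om)\le\|Du\|(\Lambda_t)+4t^{-1}\|u\|_{L^1(\Om)} .
\end{equation}
An unmarked norm $\|f\|$ is the norm of $L^1(\sigma)$.

\section{The trace class of an open set: proof of Theorem~\ref{thm:main1}(a)}

\subsection{Properties of the boundary cost}

The value of~\eqref{eq:beta} is unchanged if $BV_c$ is replaced by $BV_0$, since
each $v_k$ may be altered by $1/k$ in norm. If $\beta(w)<\infty$, then for each
$\eps>0$ there is
\begin{equation}\label{eq:almost}
 v\in w+BV_c(\Om)\quad\text{with}\quad\|v\|_{L^1(\Om)}<\eps,\quad
 \|Dv\|(\Om)<\beta(w)+\eps .
\end{equation}
It follows that $\beta$ is a seminorm on $BV_*(\Om)$ whose kernel is $BV_0(\Om)$.

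\begin{lemma}\label{lem:series}
If $\sum_k\|w_k\|_{BV(\Om)}<\infty$, then
$\beta(\sum_kw_k)\le\sum_k\beta(w_k)$.
\end{lemma}

\begin{proof}
Assume that the right side is finite, and choose $v_k$ for $w_k$ as
in~\eqref{eq:almost} with $2^{-k}\eps$ in place of $\eps$. The series
$\sum_k(v_k-w_k)$ converges in norm, so its sum is in $BV_0(\Om)$. The function
$v=\sum_kv_k$ has $\|v\|_{L^1(\Om)}<\eps$ and
$\|Dv\|(\Om)<\sum_k\beta(w_k)+\eps$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:additive}
For nonnegative $w_1,w_2\in BV(\Om)$ we have
$\beta(w_1+w_2)=\beta(w_1)+\beta(w_2)$. For every $w\in BV(\Om)$ we have
$\beta(|w|)=\beta(w)$.
\end{lemma}

\begin{proof}
Let $v_k$ be admissible in~\eqref{eq:beta} for $w_1+w_2$. Passing to positive
parts, we may assume $v_k\ge0$. Fix $t>0$ and set
\[
 a_k:=\eta_t\,(v_k\wedge w_1),\qquad b_k:=\eta_t\,(v_k\vee w_1-w_1).
\]
These sequences are admissible for $w_1$ and $w_2$, respectively. By
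\eqref{eq:cut} and~\eqref{eq:lattice},
\[
 \|Da_k\|(\Om)+\|Db_k\|(\Om)\le\|Dv_k\|(\Om)+2\|Dw_1\|(\Lambda_t)
 +4t^{-1}\|v_k\|_{L^1(\Om)} .
\]
Letting $k\to\infty$ and then $t\to0$ gives
$\beta(w_1)+\beta(w_2)\le\beta(w_1+w_2)$. The reverse inequality is
subadditivity.

If $v_k$ is admissible for $w$, then $(v_k)_\pm$ is admissible for $w_\pm$.
Hence~\eqref{eq:lattice} gives $\beta(w_+)+\beta(w_-)\le\beta(w)$. Equality holds
by subadditivity, and the left side is $\beta(|w|)$.
\end{proof}

In particular, $|w|\le|z|$ implies $\beta(w)\le\beta(z)$. So $BV_*(\Om)$ and
$BV_0(\Om)$ are ideals of the vector lattice $BV(\Om)$, and
$BV_*(\Om)/BV_0(\Om)$ is a normed lattice whose norm $\beta$ is additive on
positive elements.

This lattice is complete. Indeed, if $\sum_k\beta(w_k)<\infty$, then
by~\eqref{eq:almost} we may choose the representatives so that
$\sum_k\|w_k\|_{BV(\Om)}<\infty$. Lemma~\ref{lem:series}, applied to the tails,
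shows that the series converges with respect to $\beta$.

By Kakutani's theorem~\cite{Kak}, a Banach lattice whose norm is additive on
positive elements is isometric, as a lattice, to a space $L^1(W,\sigma)$. Let
$T$ be the resulting quotient map. Then~\eqref{eq:ext} follows
from~\eqref{eq:almost}. It remains to show that $\sigma$ can be taken
$\sigma$-finite.

\subsection{A sharp trace inequality for thin functions}

The next lemma shows that $\beta$ bounds the variation from below even when the
traces oscillate. It is also the key estimate in Section~\ref{sec:loss}.

\begin{lemma}\label{lem:dom}
Let $v_k\in BV_*(\Om)$ tend to $0$ in $L^1(\Om)$, and suppose that
$|Tv_k|\le\psi$ for some $\psi\in L^1(\sigma)$. Then for every $t>0$
\[
 \liminf_{k\to\infty}\bigl(\|Dv_k\|(\Lambda_t)-\beta(v_k)\bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
Use~\eqref{eq:ext} with $\eps=1/k$ to find $z_k$ with $Tz_k=\psi-|Tv_k|$ and
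$\|Dz_k\|(\Om)<\|\psi\|-\beta(v_k)+1/k$. The functions $\eta_t|v_k|+z_k$ tend to
$0$ in $L^1(\Om)$ and all have trace $\psi$. By the definition of $\beta$
and~\eqref{eq:cut},
\[
 \|\psi\|\le\liminf_k\|D(\eta_t|v_k|+z_k)\|(\Om)
 \le\|\psi\|+\liminf_k\bigl(\|Dv_k\|(\Lambda_t)-\beta(v_k)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unit}
There is $w_0\in BV_*(\Om)$ with $0\le w_0\le1$ and $\beta(w_0)\le1$ such that
every element of $L^1(\sigma)$ vanishes a.e.\ on $\{Tw_0=0\}$.
\end{lemma}

\begin{proof}
Let $K:=\{w\in BV_*(\Om):0\le w\le1\}$. Choose $e_i\in K$ so that the pairs
$(e_i,\|De_i\|(\Om))$ are dense in $\{(w,\|Dw\|(\Om)):w\in K\}$, a subset of the
separable space $L^1(\Om)\times\R$. Set $w_0:=\sum_ic_ie_i$, where $c_i>0$ and
$\sum_ic_i(1+\|e_i\|_{BV(\Om)}+\beta(e_i))\le1$. Then $w_0\in K$,
$\beta(w_0)\le1$, and every $Te_i$ vanishes a.e.\ on $Z:=\{Tw_0=0\}$.

Given $w\in K$, take $e_{i_k}\to w$ in $L^1(\Om)$ with
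$\|De_{i_k}\|(\Om)\to\|Dw\|(\Om)$. Lower semicontinuity on $\Om_t$ gives
$\limsup_k\|De_{i_k}\|(\Lambda_t)\le\|Dw\|(\Lambda_{2t})$. Apply
Lemma~\ref{lem:dom} to $v_k:=(w-e_{i_k})_+\le w$. It yields
$\limsup_k\beta(v_k)\le2\|Dw\|(\Lambda_{2t})$ for all $t$, so $\beta(v_k)\to0$.
Since $Tv_k=Tw$ on $Z$, we get $Tw=0$ a.e.\ on $Z$.

For a general $w\ge0$ in $BV_*(\Om)$, we have $(w-m)_+\to0$ in $BV(\Om)$ as
$m\to\infty$, by~\eqref{eq:lattice} and lower semicontinuity. Hence
$T(w\wedge m)\to Tw$ by Lemma~\ref{lem:dom}, and again $Tw=0$ a.e.\ on $Z$.
\end{proof}

From now on we write $\phi:=Tw_0$ and replace $W$ by $\{\phi>0\}$. Then $\sigma$
is $\sigma$-finite, and Theorem~\ref{thm:main1}(a) is proved.

\section{Comparison with the co-dimension $1$ Hausdorff measure}

In this section $X$ is a PI space, and $C$ depends only on its constants. We
write $\Theta(E,x,r):=\mu(E\cap B(x,r))/\mu(B(x,r))$. The measure-theoretic
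boundary $\partial_mE$ is the set of points where both $E$ and $X\setminus E$
have positive upper density.

\subsection{Preliminary results}

We use the following known facts.
\begin{itemize}
\item[(P1)] There is $\lambda\ge1$ such that, for all balls $B$,
\[
 \min\{\mu(B\cap E),\mu(B\setminus E)\}\le C\rad(B)P(E,\lambda B).
\]
This is the Poincar\'e inequality for $\chi_E$.
\item[(P2)] If $U$ is open and $P(E,U)<\infty$, then
$P(E,A)$ is comparable to $\hcal(\partial_mE\cap A)$ for Borel sets $A\subset U$.
There is a constant $\gamma\in(0,\frac12]$ such that
$\liminf_{r\to0}\Theta(E,x,r)\ge\gamma$ for $\hcal$-a.e.\
$x\in\partial_mE\cap U$. See~\cite{A,AMP}.
\item[(P3)] If $\hcal(\partial_mE)<\infty$, then $P(E,X)<\infty$. This is
Federer's criterion, proved in PI spaces by Lahti~\cite{L1}.
\item[(P4)] A bounded sequence in $BV(X)$ has a subsequence that converges in
$L^1_{\rm loc}(X)$, see~\cite{M}.
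\end{itemize}

\begin{lemma}\label{lem:box}
Let $0<\tau\le\frac12$, $r>0$ and $A\subset\dOm$. Suppose that each $x\in A$ has
a radius $s\le r$ with $\Theta(E,x,s)>\tau\ge\Theta(E,x,s/2)$. Then $A$ is
covered by balls $B_i$, centered in $A$ and of radius at most $5\lambda r$, with
\[
 \sum_i\frac{\mu(B_i)}{\rad(B_i)}\le C_\tau\,
 P\bigl(E,\{\dist(\cdot,\dOm)<\lambda r\}\bigr).
\]
\end{lemma}

\begin{proof}
By doubling, both $E$ and its complement fill a definite fraction of $B(x,s)$.
So (P1) gives $\mu(B(x,s))/s\le C_\tau P(E,B(x,\lambda s))$. Apply the
$5r$-covering lemma to the balls $B(x,\lambda s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}(b)}

\begin{lemma}\label{lem:lower}
Suppose that $\chi_{E_k}\in BV_c(\Om)$ and $\chi_{E_k}\to\chi_E$ in $L^1(\Om)$.
Then $\hcal(S(E))\le C\liminf_kP(E_k,\Om)$.
\end{lemma}

\begin{proof}
Assume that the lower limit $m$ is finite. Since $P(E_k,X)=P(E_k,\Om)$, we have
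$P(E,X)\le m$. A point of $S(E)$ either lies in $\partial_mE$ or is a point of
density $1$ for $E$. By (P2), $\hcal$-almost all of $S(E)$ is therefore covered
by the increasing sets
\[
 S_i:=\{x\in\dOm:\Theta(E,x,r)\ge\gamma/2\text{ for all }r<1/i\}.
\]
Fix $i$ and $r<1/i$. The numbers $\mu(B(x,r))$, $x\in\dOm$, are bounded away
from $0$. Hence for large $k$ we have $\Theta(E_k,x,r)>\gamma/4$ for all
$x\in S_i$. On the other hand, $\Theta(E_k,x,s)=0$ for small $s$. Thus
Lemma~\ref{lem:box} applies with $\tau=\gamma/4$, and
$\hcal_{5\lambda r}(S_i)\le CP(E_k,X)$. Let $k\to\infty$, then $r\to0$, and then
$i\to\infty$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $E\subset\Om$ and $P(E,\Om)<\infty$, then $\beta(\chi_E)\le C\hcal(S(E))$.
\end{lemma}

\begin{proof}
Assume that $\hcal(S(E))<\infty$. Since
$\partial_mE\subset(\partial_mE\cap\Om)\cup S(E)$, (P2) and (P3) give
$P(E,X)<\infty$ and $P(E,\dOm)\le C\hcal(S(E))$. Fix $r>0$ and let
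$U_r:=\{\dist(\cdot,\dOm)<20\lambda r\}$. We cover $\dOm$ by three families of
balls.

First, cover $S(E)$ by balls that meet it, have radius at most $r$, and satisfy
$\sum_i\mu(B_i)/\rad(B_i)\le\hcal(S(E))+r$.

Second, take a maximal $r$-separated subset of
$\{x\in\dOm:\Theta(E,x,2r)\le\frac12\}$, and the balls $B_i$ of radius $r$
centered at its points. The balls $2\lambda B_i$ have bounded overlap, so (P1)
gives $\sum_i\mu(E\cap2B_i)/r\le CP(E,U_r)$.

Third, each boundary point not yet covered has $\Theta(E,x,2r)>\frac12$ and
$\Theta(E,x,s)\to0$ as $s\to0$. Cover these points using Lemma~\ref{lem:box},
with $\tau=\frac12$ and with $2r$ in place of $r$.

Select finitely many of all these balls that cover $\dOm$. For each selected
ball $B$ take a function $\eta_B:X\to[0,1]$ that is $2/\rad(B)$-Lipschitz,
equals $1$ on $B$, and is supported in $2B$. Let $\eta$ be the maximum of these
functions. Then $\eta\chi_E\in\chi_E+BV_c(\Om)$, and
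$\|\eta\chi_E\|_{L^1(\Om)}\le\mu(U_r\cap\Om)\to0$ as $r\to0$.
By~\eqref{eq:leibniz} and doubling,
\[
 \|D(\eta\chi_E)\|(\Om)\le P(E,U_r)+2\sum_B\frac{\mu(E\cap2B)}{\rad(B)}
 \le C\bigl(P(E,U_r)+\hcal(S(E))+r\bigr).
\]
The claim follows because $P(E,U_r)\to P(E,\dOm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}(b)]
Suppose that $\beta(w)<\infty$, and take $v$ as in~\eqref{eq:almost}. Then
$|v|^\vee=|w|^\vee$. Subtracting from $v$ a sequence that is optimal
in~\eqref{eq:beta}, we find $z_k\in BV_c(\Om)$ with $z_k\to v$ in $L^1(\Om)$ and
$\limsup_k\|Dz_k\|(\Om)\le2\beta(w)+\eps$. For a.e.\ $t>0$ the sets
$\{|z_k|>t\}$ converge in measure to $\{|v|>t\}$. By~\eqref{eq:levels},
Lemma~\ref{lem:lower}, Fatou's lemma and the coarea formula,
\[
 \int_{\dOm}|w|^\vee d\hcal
 \le C\int_0^\infty\liminf_kP(\{|z_k|>t\},\Om)\,dt\le C(2\beta(w)+\eps).
\]

For the other inequality write $|w|=\sum_{j\in\mathbb Z}w_j$, where
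$w_j:=(|w|-2^j)_+\wedge2^j$. This series converges absolutely in $BV(\Om)$.
Choose $t_j\in(2^{j-1},2^j)$ so that $E_j:=\{|w|>t_j\}$ has finite perimeter in
$\Om$. Then $w_j\le2^j\chi_{E_j}$. Lemmas~\ref{lem:series}, \ref{lem:additive}
and~\ref{lem:upper} give
\[
 \beta(w)\le\sum_j2^j\beta(\chi_{E_j})
 \le C\sum_j2^j\,\hcal(\{|w|^\vee>2^{j-1}\})\le C\int_{\dOm}|w|^\vee d\hcal .
 \qedhere
\]
\end{proof}

\subsection{Consequences}

Part (i) of the next corollary decides when the whole trace space
$BV(\Om)/BV_0(\Om)$ is $L^1(\sigma)$. The criterion is of the type introduced by
Burago and Maz'ya, see~\cite[Chapter~9]{Maz}. Part (ii) is an extension theorem
like that of~\cite{MSS}, in a PI space and without Ahlfors regularity.

\begin{corollary}
{\rm(i)} We have $BV_*(\Om)=BV(\Om)$ if and only if there is a constant $C_0$
with $\hcal(S(E))\le C_0(P(E,\Om)+\mu(E))$ for all measurable $E\subset\Om$.

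{\rm(ii)} If $\hcal(\dOm)<\infty$ and $f\in L^1(\dOm,\hcal)$, then there is
$u\in BV(\Om)$ with $\|u\|_{BV(\Om)}\le C\|f\|_{L^1(\dOm)}$ and
$|u-f(x)|^\vee(x)=0$ for $\hcal$-a.e.\ $x\in\dOm$.
\end{corollary}

\begin{proof}
(i) Sufficiency follows from~\eqref{eq:comp} and the coarea formula. If the
inequality fails, there are $w_k\ge0$ with $\|w_k\|_{BV(\Om)}\le2^{-k}$ and
$\beta(w_k)\ge k$. Then $\beta(\sum_kw_k)=\infty$.

(ii) Take Lipschitz functions $f_k$ on $X$ that converge to $f$ in $L^1(\dOm)$.
By~\eqref{eq:comp} they form a Cauchy sequence for $\beta$. Choose a limit $u$,
using~\eqref{eq:ext} to get the norm bound. Along a subsequence,
$|u-f_k|^\vee(x)+|f_k(x)-f(x)|\to0$ for $\hcal$-a.e.\ $x$, and this sum dominates
$|u-f(x)|^\vee(x)$.
\end{proof}

\begin{proposition}\label{prop:wall}
The set $\Sigma:=\{|w_0|^\vee>0\}$ is a wall of $\Om$, and the following hold.
\begin{itemize}
\item[(i)] If $w\in BV_*(\Om)$, then $|w|^\vee=0$ $\hcal$-a.e.\ on
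$\dOm\setminus\Sigma$. If also $Tw\ne0$ $\sigma$-a.e., then $|w|^\vee>0$
$\hcal$-a.e.\ on $\Sigma$.
\item[(ii)] If $\hcal(\{x\})=0$ for all $x\in\dOm$, then $\sigma$ has no atoms.
\item[(iii)] If $\hcal(\dOm)>0$, then
\begin{equation}\label{eq:compact}
 \{z\in BV_c(\Om):\|Dz\|(\Om)\le1\}\ \text{ is relatively compact in }L^1(\Om).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $w,z\in BV_*(\Om)$ with $Tz\ne0$ a.e., and put $v_m:=(|w|-m|z|)_+$.
Dominated convergence gives $\beta(v_m)\to0$. At points where $|z|^\vee=0$ we
have $|w|^\vee\le|v_m|^\vee$. So~\eqref{eq:comp} shows that $|w|^\vee=0$
$\hcal$-a.e.\ on $\{|z|^\vee=0\}$. Apply this to the pairs $(w,w_0)$ and
$(w_0,w)$.

The set $\Sigma$ is the union of the sets $S(\{w_0>t_i\})$, where $t_i\to0$ and
$P(\{w_0>t_i\},\Om)<\infty$. They have finite measure by~\eqref{eq:comp}. If
$P(E,\Om)$ and $\hcal(S(E))$ are finite, then $\chi_E\in BV_*(\Om)$, so
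$\hcal(S(E)\setminus\Sigma)=0$ by (i). Thus $\Sigma$ is a wall.

(ii) Let $0<\sigma(A)<\infty$, and choose $w\ge0$ with $Tw=\chi_A$. The measure
$|w|^\vee\,d\hcal$ on $\dOm$ is finite, nonzero and has no point masses. So its
support contains two points $x_1\ne x_2$. Take Lipschitz functions
$\eta_1,\eta_2:X\to[0,1]$ with disjoint supports and $\eta_i=1$ near $x_i$. The
traces $T(\eta_iw)$ lie between $0$ and $\chi_A$, their minimum is $0$, and both
are nonzero by~\eqref{eq:comp}. Hence $A$ is not an atom.

(iii) Extend the functions by zero. By (P4) it is enough to show that the set is
bounded in $L^1$. If it is not, there are $z_k\in BV_c(\Om)$ with
$\|z_k\|_{L^1}=1$ and $\|Dz_k\|(X)\to0$. By (P4) and the Poincar\'e inequality,
a subsequence converges to a constant $c\ne0$ on $X$. Then
$\mu(X\setminus\Om)=0$ and $c\in BV_0(\Om)$. But $|c|^\vee=|c|$ on $\dOm$, which
contradicts~\eqref{eq:comp}.
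\end{proof}

\section{Loss of boundary values: proof of Theorem~\ref{thm:main2}}\label{sec:loss}

In the first three subsections we assume~\eqref{eq:compact}, but $X$ need not be
a PI space. Fix an energy $\fcal$ of linear growth and $g\in BV(\Om)$. For
$f\in L^1(\sigma)$ and $u\in g+BV_*(\Om)$ set
\[
 J_f(u):=\fcal(u)+\|T(u-g)-f\|,\qquad\ecal(f):=\inf J_f,
\]
and let $M(f)$ be the set of minimizers of $J_f$.

The function $\ecal$ is convex and $1$-Lipschitz on $L^1(\sigma)$. Hence at each
$f$ it has a subgradient $\zeta\in\partial\ecal(f)$, that is, a function
$\zeta:W\to[-1,1]$ with
\begin{equation}\label{eq:subgrad}
 \ecal(h)\ge\ecal(f)+\int_W\zeta\,(h-f)\,d\sigma
 \qquad\text{for all }h\in L^1(\sigma).
\end{equation}
One may think of $\zeta$ as the flux of the minimizers through the boundary. Our
plan has two steps. We first add rapid oscillations to the datum until the flux
is $\pm1$ almost everywhere. We then move the datum in the direction of the flux
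by so irregular an amount that no minimizer can follow.

\subsection{The relaxed problem}

\begin{lemma}\label{lem:lsc}
Let $u_k\to u$ in $L^1(\Om)$, where $u\in BV(\Om)$ and $u_k-u\in BV_*(\Om)$. Let
$f_k,\psi\in L^1(\sigma)$ with $|f_k|\le\psi$. Then
\[
 \liminf_{k\to\infty}\bigl(\fcal(u_k)+\|T(u_k-u)-f_k\|-\|f_k\|\bigr)\ge\fcal(u).
\]
\end{lemma}

\begin{proof}
Use~\eqref{eq:ext} with $\eps=1/k$ to find $z_k$ with $Tz_k=f_k-T(u_k-u)$, and
set $v_k:=u_k+z_k-u$. Then $v_k\to0$ in $L^1(\Om)$ and $Tv_k=f_k$. By (E2),
\[
 \fcal(u+v_k)\le\fcal(u_k)+\|T(u_k-u)-f_k\|+1/k .
\]
The sets $\Om_t$ and $\Lambda_t$ are disjoint, so (E3) gives
\[
 \fcal(u+v_k)\ge\fcal(u+v_k,\Om_t)+(1-\delta)\|Dv_k\|(\Lambda_t)
 -\|Du\|(\Lambda_t)-C_\delta\,\mu(\Lambda_t).
\]
By (E1) and Lemma~\ref{lem:dom}, the lower limit in the statement is at least
\[
 \fcal(u,\Om_t)-\delta\|\psi\|-\|Du\|(\Lambda_t)-C_\delta\,\mu(\Lambda_t).
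\]
Let $t\to0$ and then $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:relax}
\begin{itemize}
\item[(i)] If $\|f_k\|$ and $J_{f_k}(u_k)$ are bounded, then a subsequence of
$u_k$ converges in $L^1(\Om)$ to an element of $g+BV_*(\Om)$.
\item[(ii)] Every minimizing sequence for $J_f$ has a subsequence converging in
$L^1(\Om)$ to an element of $M(f)$. In particular, $M(f)$ is nonempty and
compact. The same conclusion holds for $u_k\in M(f_k)$ when $f_k\to f$.
\item[(iii)] If $\tilde g\in g+BV_*(\Om)$ and $T(\tilde g-g)=f$, then $M(f)$ is
the set of generalized minimizers for $\tilde g$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By (E3), $\|D(u_k-g)\|(\Om)+\beta(u_k-g)$ is bounded.
By~\eqref{eq:almost} there are $z_k\in BV_c(\Om)$ of bounded variation, uniformly
in $k$, with $u_k-g-z_k\to0$ in $L^1(\Om)$. By~\eqref{eq:compact}, a subsequence
of $z_k$ converges to some $w\in BV(\Om)$. The functions $w-z_k$ are admissible
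in~\eqref{eq:beta}, so $\beta(w)<\infty$.

(ii) Let $u$ be a limit given by (i), and let $h:=T(u-g)$. Lemma~\ref{lem:lsc}
with the constant sequence $f-h$ gives $J_f(u)\le\liminf_kJ_f(u_k)$. For the
last assertion, note that $|J_f-J_{f_k}|\le\|f-f_k\|$, so $u_k$ is a minimizing
sequence for $J_f$.

(iii) On $\tilde g+BV_0(\Om)$ we have $J_f=\fcal$. For each $u\in g+BV_*(\Om)$,
\eqref{eq:ext} and (E2) provide $u_k\in\tilde g+BV_0(\Om)$ with $u_k\to u$ in
$L^1(\Om)$ and $\fcal(u_k)\le J_f(u)+1/k$. So the infimum of the Dirichlet
problem is $\ecal(f)$, and the claim follows from (ii).
\end{proof}

\subsection{Oscillating data}

Assume now that $\sigma$ has no atoms, and let $\theta:W\to[0,1]$ be measurable.
By Lyapunov's convexity theorem~\cite[Chapter~IX]{DU}, for any finitely many
integrable functions there is a set $A$ such that $\chi_A-\theta$ integrates to
zero against each of them. We can therefore choose sets $A_j$ inductively so
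that the functions $\chi_{A_j}-\theta$ are pairwise orthogonal in
$L^2(\phi\,d\sigma)$. These functions are uniformly bounded, so Bessel's
inequality gives
\begin{equation}\label{eq:weak}
 \int_{A_j}h\,d\sigma\to\int_W\theta h\,d\sigma
 \qquad\text{for all }h\in L^1(\sigma).
\end{equation}

\begin{lemma}\label{lem:osc}
Let $a,b\in L^1(\sigma)$, let $f_j:=a\chi_{A_j}+b\chi_{W\setminus A_j}$, and let
$u_j\in M(f_j)$. Every subsequence of $u_j$ has a further subsequence that
converges in $L^1(\Om)$ to some $u\in g+BV_*(\Om)$. Along it, with $h:=T(u-g)$,
\[
 \liminf_j\ecal(f_j)\ge\fcal(u)
 +\int_W\bigl(\theta|a-h|+(1-\theta)|b-h|\bigr)\,d\sigma .
\]
\end{lemma}

\begin{proof}
The subsequence exists by Proposition~\ref{prop:relax}(i). Apply
Lemma~\ref{lem:lsc} to the functions $f_j-h$, which are dominated by
$|a|+|b|+|h|$. It gives $\liminf_j(\ecal(f_j)-\|f_j-h\|)\ge\fcal(u)$.
By~\eqref{eq:weak}, $\|f_j-h\|$ converges to the integral in the statement.
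\end{proof}

\begin{proposition}\label{prop:flux}
For each $\eps>0$ there are $f_*\in L^1(\sigma)$ and $\zeta\in\partial\ecal(f_*)$
such that $|f_*|\le\eps\phi/2$ and $|\zeta|=1$ a.e.
\end{proposition}

\begin{proof}
We first describe one step. Let $\zeta\in\partial\ecal(f)$ and $t>0$. Take the
sets $A_j$ for $\theta:=(1+\zeta)/2$, and put $r_j:=2\chi_{A_j}-1$ and
$f_j:=f+tr_j\phi$. For $a=f+t\phi$, $b=f-t\phi$ and any $h$,
\[
 \theta|a-h|+(1-\theta)|b-h|\ge\theta(a-h)-(1-\theta)(b-h)=t\phi+\zeta(f-h).
\]
If $h=T(u-g)$, then $\fcal(u)=J_h(u)\ge\ecal(h)$. So Lemma~\ref{lem:osc}
and~\eqref{eq:subgrad} yield
\[
 \liminf_j\ecal(f_j)\ge\ecal(f)+t\int_W\phi\,d\sigma .
\]
Choose any $\zeta_j\in\partial\ecal(f_j)$. The subgradient inequality at $f_j$
gives $t\int\zeta_jr_j\phi\,d\sigma\ge\ecal(f_j)-\ecal(f)$. Since $|r_j|=1$ and
$|\zeta_j|\le1$, we conclude that
\[
 \int_W|\zeta_j-r_j|\,\phi\,d\sigma=\int_W(1-\zeta_jr_j)\,\phi\,d\sigma\to0 .
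\]
Moreover, by~\eqref{eq:weak},
\[
 \int_W|r_j-\zeta|\,\phi\,d\sigma=\int_W(1-r_j\zeta)\,\phi\,d\sigma
 \to\int_W(1-\zeta^2)\,\phi\,d\sigma\le2\int_W(1-|\zeta|)\,\phi\,d\sigma .
\]

Start from $f^0:=0$ and any $\zeta^0\in\partial\ecal(0)$. Repeat the step with
$t=2^{-k-2}\eps$ for $k=0,1,\dots$, each time taking $j$ large. We obtain
$\zeta^k\in\partial\ecal(f^k)$ with $|f^{k+1}-f^k|=2^{-k-2}\eps\phi$ and
\begin{align*}
 \int_W(1-|\zeta^{k+1}|)\,\phi\,d\sigma&\le2^{-k},\\
 \int_W|\zeta^{k+1}-\zeta^k|\,\phi\,d\sigma
 &\le2^{-k}+2\int_W(1-|\zeta^k|)\,\phi\,d\sigma .
\end{align*}
Hence $f^k\to f_*$ in $L^1(\sigma)$ with $|f_*|\le\eps\phi/2$, and $\zeta^k$
converges a.e.\ to a function of modulus $1$. Inequality~\eqref{eq:subgrad}
passes to the limit by dominated convergence.
\end{proof}

\subsection{Data that are attained almost nowhere}

\begin{theorem}\label{thm:abstract}
Assume that~\eqref{eq:compact} holds and that $\sigma$ has no atoms. For each
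$\eps>0$ there is $\tilde g\in g+BV_*(\Om)$ with $|\tilde g-g|\le\eps$ and
$\|\tilde g-g\|_{BV(\Om)}\le3\eps$ such that $T(u-\tilde g)\ne0$
$\sigma$-a.e.\ for every generalized minimizer $u$ for $\tilde g$.
\end{theorem}

\begin{proof}
Take $f_*$ and $\zeta$ from Proposition~\ref{prop:flux}. Consider the complete
metric space $Y:=\{p\in L^1(\sigma):0\le p\le\eps\phi/2\}$. Since $|\zeta|=1$,
inequality~\eqref{eq:subgrad} and the Lipschitz bound for $\ecal$ give
\begin{equation}\label{eq:affine}
 \ecal(f_*+\zeta p)=\ecal(f_*)+\|p\|\qquad\text{for all }p\in Y .
\end{equation}
Let $G_k$ be the set of $p\in Y$ such that every element of $M(f_*+\zeta p)$ has
$L^1(\Om)$-distance less than $1/k$ from $M(f_*)$. By
Proposition~\ref{prop:relax}(ii), $G_k$ is open.

We claim that $G_k$ is dense. Fix $p\in Y$ and a constant $\theta\in(0,1)$, take
the corresponding sets $A_j$, and put $p_j:=p\chi_{A_j}$. Then
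$\|p-p_j\|\to(1-\theta)\|p\|$. As $\theta$ may be taken close to $1$, it is
enough to show that $p_j\in G_k$ for large $j$. If not, Lemma~\ref{lem:osc} with
$a=f_*+\zeta p$ and $b=f_*$ produces a function $u$ at distance at least $1/k$
from $M(f_*)$. By~\eqref{eq:affine}, it satisfies
\begin{align*}
 \ecal(f_*)+\theta\|p\|
 &\ge\theta J_{f_*+\zeta p}(u)+(1-\theta)J_{f_*}(u)\\
 &\ge\theta\bigl(\ecal(f_*)+\|p\|\bigr)+(1-\theta)J_{f_*}(u).
\end{align*}
Thus $J_{f_*}(u)\le\ecal(f_*)$, that is, $u\in M(f_*)$. This contradiction proves
the claim.

The sets $\{p\in Y:\int_{\{p=0\}}\phi\,d\sigma<1/k\}$ are also open and dense.
By Baire's theorem there is $p\in\bigcap_kG_k$ with $p>0$ a.e. Set
$f:=f_*+\zeta p$. Since $M(f_*)$ is closed, $M(f)\subset M(f_*)$. If $u\in M(f)$
and $h:=T(u-g)$, then
\[
 \|h-f\|=\ecal(f)-\fcal(u)=\ecal(f_*)-\fcal(u)+\|p\|=\|h-f_*\|+\|p\| .
\]
Pointwise we have $|h-f|\le|h-f_*|+p$. So equality holds a.e., and
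$|h-f|\ge p>0$ a.e.

Finally, $|f|\le\eps\phi$ and $\|f\|\le\eps$. By~\eqref{eq:ext} there is $v$ with
$Tv=f$ and $\|v\|_{BV(\Om)}\le3\eps$. Truncating $v$ at $\pm\eps$ changes it by
at most $(|v|-\eps w_0)_+$, a function with zero trace. So we may assume that
$|v|\le\eps$. Put $\tilde g:=g+v$. By Proposition~\ref{prop:relax}(iii), its
generalized minimizers are the elements of $M(f)$, and $T(u-\tilde g)=h-f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Proposition~\ref{prop:wall}, $\Om$ has a wall, \eqref{eq:compact} holds, and
$\sigma$ has no atoms. By Proposition~\ref{prop:relax}, the generalized
minimizers for $g$ form the nonempty set $M(0)\subset g+BV_*(\Om)$. So (a)
follows from the first part of Proposition~\ref{prop:wall}(i). Part (b) follows
from its second part and Theorem~\ref{thm:abstract}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
A set satisfying~\eqref{eq:wall} exists exactly when $\hcal(\Sigma)>0$. If
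$\hcal(\Sigma)=0$, then every generalized minimizer lies in $g+BV_0(\Om)$, by
Theorem~\ref{thm:main2}(a) and~\eqref{eq:comp}. It solves the Dirichlet problem
by (E1). If $\hcal(\Sigma)>0$, the problem with datum $\tilde g$ has no
solution, because a solution would be a generalized minimizer attaining
$\tilde g$ almost everywhere.

In the setting of~\cite[Corollary~1.4]{MSS} we have $0<\hcal(\dOm)<\infty$ and
$S(\Om)=\dOm$, and the pointwise trace maps $BV(\Om)$ boundedly onto
$L^1(\dOm)$. The traces of the data $\tilde g$ are therefore dense. A function
$u$ with the same trace as $\tilde g$ lies in $\tilde g+BV_0(\Om)$
by~\eqref{eq:comp}. If $u$ were of least gradient, it would minimize the
variation in $u+BV_c(\Om)$, and hence in $u+BV_0(\Om)$. We have just excluded
this.
\end{proof}

\subsection{The minimal surface equation}

\begin{proof}[Proof of Corollary~\ref{cor:mse}]
Let $\fcal$ be the area, with integrand $F(\xi)=\sqrt{1+|\xi|^2}$. Mollification
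shows that $BV_0(\Om)\cap W^{1,1}(\Om)=W^{1,1}_0(\Om)$. Also, each class
$g+BV_0(\Om)$ contains a smooth $W^{1,1}$-function. Indeed, the Meyers--Serrin
approximation of $g$ differs from $g$ by a series of compactly supported
functions that converges absolutely in $BV(\Om)$.

A local minimizer of the area is smooth and solves the minimal surface
equation~\cite[Theorem~14.13]{Giu}. Conversely, if $u\in W^{1,1}(\Om)$ is a
smooth solution, then $\nabla F(\nabla u)$ is smooth, bounded and divergence
free. By convexity, $u$ minimizes the area in $u+BV_0(\Om)$. The equivalence now
follows from Corollary~\ref{cor:iff}. Uniqueness follows from the strict
convexity of $F$.

For the rest of the proof assume that the wall is null. Let $g_k\to g$ in
$W^{1,1}(\Om)$, with solutions $u_k$ and $u$. Then $u_k-g_k+g$ is a minimizing
sequence for $g$, so $u_k\to u$ in $L^1(\Om)$ and $\fcal(u_k)\to\fcal(u)$. By
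lower semicontinuity, the nonnegative function
\[
 \tfrac12F(\nabla u_k)+\tfrac12F(\nabla u)
 -F\bigl(\tfrac12(\nabla u_k+\nabla u)\bigr)
\]
tends to $0$ in $L^1(\Om)$. Strict convexity gives $\nabla u_k\to\nabla u$ in
measure. Together with the convergence of the areas, this gives convergence in
$L^1(\Om)$.

Solutions $u_1,u_2$ with data $g_1,g_2$ satisfy $u_1-u_2\le c:=\sup(g_1-g_2)$.
To see this, test both equations with $(u_1-u_2-c)_+$, which lies in
$W^{1,1}_0(\Om)$ because $BV_0(\Om)$ is an ideal.

Now let $g$ be Lipschitz on $\R^n$, so that the solution $u$ is bounded. Let
$x\in\dOm$ be a point where $u$ attains $g$, which is true of
$\hcal^{n-1}$-almost every point. Fix $\eps>0$ and put $l_0:=g(x)+\eps$. Let
$r\le1$ be so small that $g\le l_0-\eps/2$ on $B(x,r)$. For $l\ge l_0$ and a
Lipschitz cutoff $\eta$ supported in $B(x,r)$, we have
$\eta(u-l)_+\in W^{1,1}_0(\Om)$. Testing the equation with this function gives
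\[
 \int_\Om\eta\,|\nabla(u-l)_+|\,dy
 \le\int_\Om|\nabla\eta|\,(u-l)_+\,dy+\int_{\{u>l\}}\eta\,dy .
\]
We now use De Giorgi's iteration. Set
\[
 l_j:=l_0+(1-2^{-j})\eps,\qquad
 a_j:=r^{-n}\bigl|\{u>l_j\}\cap B(x,(1+2^{-j})r/2)\bigr| .
\]
The Sobolev inequality yields $a_{j+1}\le(C4^ja_j)^{n/(n-1)}$, where $C$ depends
on $n$, $\eps$ and the bounds for $u$ and $g$, but not on $r$. Since
$|u-g|^\vee(x)=0$, we have $a_0\to0$ as $r\to0$. So for small $r$ we get
$a_j\to0$, that is, $u\le g(x)+2\eps$ on $\Om\cap B(x,r/2)$. The lower bound is
symmetric, and hence $u(y)\to g(x)$ as $y\to x$.

A continuous function on $\dOm$ extends to a uniform limit of Lipschitz
functions on $\overline\Om$. By the comparison above, the corresponding
solutions converge uniformly. The limit is a smooth solution by the interior
estimates~\cite[Chapter~16]{GT}, and it has the required boundary limits outside
a countable union of null sets.
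\end{proof}

\subsection{Summary and further discussion}

On any bounded open set, the boundary values that can be removed at finite cost
form an $L^1$-space. In a PI space this $L^1$-space lives on the wall, and the
wall is exactly where minimizers of linear growth energies can lose their
boundary values. When the wall is null, the direct method solves the Dirichlet
problem for all data. In $\R^n$ the minimal surface equation then provides a
canonical continuous right inverse of the trace, of the kind anticipated
in~\cite{MSS}. When the wall is not null, no choice of energy restores
solvability for all data, and boundedness or smallness of the data does not
help.

The word ``dense'' in the description of the bad data cannot be replaced by
``residual''. By Proposition~\ref{prop:relax}(ii) and (E1), the largest mismatch
\[
 f\mapsto\max_{u\in M(f)}\|T(u-g)-f\|=\ecal(f)-\min_{M(f)}\fcal
\]
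is upper semicontinuous. So the data attained by all generalized minimizers form
a $G_\delta$-set. For the area on a ball this set contains the continuous
functions~\cite[Chapter~15]{Giu}, and is therefore residual in $L^1(\dOm)$.

Our results decide on which domains all data are attained. They do not describe
which individual data are attained on a given wall, a question that does depend
on curvature and on the energy. We have also treated only scalar functions,
since the proof of Theorem~\ref{thm:main1} uses the lattice structure of
$BV(\Om)$.

\end{document}
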